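\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hav}{\overline h}
\newcommand{\Aim}{\overline A}
\newcommand{\Aloc}{\widehat A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Equality in the balanced GLBT]{Equality in the generalized lower bound theorem for balanced manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the generalized lower bound inequalities for balanced manifolds are attained. Take a balanced triangulation of a closed $(d-1)$-manifold, coefficients of characteristic $0$ or $2$, and any $2\le \ell\le d/2$. Then the $\ell$th inequality is an equality if and only if the triangulation bounds a homology manifold made of cross-polytopes with no interior faces of dimension at most $d-\ell$. This proves a conjecture of Juhnke-Kubitzke, Murai, Novik, and Sawaske for triangulated manifolds, and extends it to the middle index $\ell=d/2$. For $\ell=2$ we obtain the inequality and its equality case for all balanced normal pseudomanifolds of dimension at least three, over every field. We also remove the orientability assumption from the inequality for manifolds with boundary.
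\end{abstract}

\maketitle

\section{Introduction}

A lower bound theorem for face numbers has two halves: an inequality, and a description of the complexes that attain it. The model is the generalized lower bound theorem proposed by McMullen and Walkup \cite{McMW}. Stanley \cite{St80} showed that a simplicial $d$-polytope satisfies $h_{\ell-1}\le h_\ell$ for $\ell\le d/2$. Murai and Nevo \cite{MN13} showed that equality forces the polytope to have a triangulation with no interior faces of dimension at most $d-\ell$.

Klee and Novik \cite{KN} conjectured a version for balanced complexes, that is, $(d-1)$-dimensional complexes with a $d$-colorable graph. In it, $h_j$ is divided by $\binom dj$ and cross-polytopes take the place of simplices. For polytopes, the inequality was proved by Juhnke-Kubitzke and Murai \cite{JM} and the equality case by Adiprasito \cite{Adi17}. For manifolds, the relevant quantity is
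\[
\eps_\ell(\Delta)=\frac{h''_\ell(\Delta)}{\binom d\ell}-\frac{h''_{\ell-1}(\Delta)}{\binom d{\ell-1}}-\tilde\beta_{\ell-1}(\Delta),
\]
computed over a field $\FF$. (Definitions are given in Section 2.) The following is \cite[Theorem 1.3]{JMNS}.

\begin{theorem}[Juhnke-Kubitzke--Murai--Novik--Sawaske]\label{old}
Let $\Delta$ be a balanced $\FF$-homology manifold of dimension $d-1$, let $\ell\le d/2$, and suppose that the links of all faces of codimension $2\ell-1$ have the weak Lefschetz property. If $\Delta$ is closed, then $\eps_\ell(\Delta)\ge0$. If $\Delta$ has boundary and is orientable, then $\eps_\ell(\Delta,\partial\Delta)\ge0$.
\end{theorem}

The Lefschetz hypothesis is now known to hold for $\FF_2$-homology spheres in characteristics $0$ and $2$; see \cite{Adi18,PP,APP,KX}. Oba \cite{Oba} proved a multigraded Lefschetz theorem in the same generality and deduced flag refinements of the inequality. The other half of the problem has remained open. For manifolds, equality was characterized only for $\ell=2$ and $d\ge5$ \cite[Theorem 1.4]{JMNS}. It is conjectured in \cite[Section 8.2]{JMNS} that, under the hypotheses of Theorem \ref{old} and for $\ell<d/2$, a closed manifold has $\eps_\ell=0$ exactly when it has the balanced $(\ell-1)$-stacked property. Our main result is as follows.

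\begin{theorem}\label{main}
Let $\Delta$ be a balanced closed $\FF$-homology manifold of dimension $d-1$, and let $2\le\ell\le d/2$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\chr\FF=2$;
\item[(b)] $\chr\FF=0$ and $\Delta$ is also an $\FF_2$-homology manifold;
\item[(c)] $\ell=2$;
\item[(d)] $\ell<d/2$, $\Delta$ is also an $\FF_2$-homology manifold, and the links of all faces of codimension $2\ell-1$ have the weak Lefschetz property over $\FF$.
\end{enumerate}
Then $\eps_\ell(\Delta)\ge 0$, and $\eps_\ell(\Delta)=0$ if and only if $\Delta$ has the balanced $(\ell-1)$-stacked property.
\end{theorem}

The new assertion is the characterization of equality. Every triangulated topological manifold is an $\FF_2$-homology manifold, so case (d) proves the conjecture of \cite{JMNS} for all triangulated manifolds and all fields. Cases (a)--(c) have no Lefschetz hypothesis and include the index $\ell=d/2$, which the conjecture leaves out. In particular, the equality part of the conjecture of Klee and Novik holds for all balanced triangulated spheres.

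For $\ell=2$ we can also allow singularities.

\begin{theorem}\label{pseudo}
Let $\Delta$ be a balanced normal pseudomanifold of dimension $d-1\ge3$, and let $\FF$ be any field. Then
\[
2h_2(\Delta)-(d-1)h_1(\Delta)\ge 4\binom d2\tilde\beta_1(\Delta),
\]
with equality if and only if $\Delta$ is in the balanced Walkup class.
\end{theorem}

This is a balanced counterpart of a theorem of Murai \cite{Mu}. The extension to pseudomanifolds was conjectured in \cite{KN} and \cite{JMNS}. The equality case for $3$-manifolds was left open in \cite{JMNS} and is Conjecture 5.5 of \cite{Ven}. Finally, our setup makes orientability unnecessary in Theorem \ref{old}.

\begin{theorem}\label{bdry}
Let $\Delta$ be a balanced $\FF$-homology manifold of dimension $d-1$ with non-empty boundary, orientable or not, and let $2\le \ell\le d/2$. If the links of all faces of codimension $2\ell-1$ have the weak Lefschetz property, then $\eps_\ell(\Delta,\partial\Delta)\ge0$.
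\end{theorem}

The main difficulty in Theorem \ref{main} is to find the cross-polytopes. When $\eps_\ell=0$, certain Lefschetz maps are invertible, and dividing the variables by them gives linear operators. We show that the operators attached to the vertices of one color commute, and that each joint eigenspace involves exactly two vertices. These pairs are the antipodal pairs of the cross-polytopes. We use the partition complex of \cite{Adi18,AY}, the averaging over color sets of \cite{GKN,JM}, and Oba's theorem.

The paper is arranged as follows. Section 2 collects background. Section 3 introduces local classes and proves Theorem \ref{bdry}. Section 4 shows that a sphere with $\hav_\ell=\hav_{\ell-1}$ is stacked once its fundamental class is a sum of suitable cross-polytopes. Section 5 produces such sums when $d=2\ell$, and Section 6 completes the proof of Theorem \ref{main}. Section 7 treats pseudomanifolds, and Section 8 discusses what remains open.

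\section{Balanced complexes and their Stanley--Reisner rings}

Throughout, $k=\ell-1\ge1$. Extending the field changes none of our hypotheses or conclusions, so we take $\FF$ to be algebraically closed. Homology has coefficients in $\FF$. Our general reference is \cite{StGr}.

\subsection{Flag numbers}
A \textbf{balanced complex with $n$ colors} is an $(n-1)$-dimensional simplicial complex together with a partition $V_1\sqcup\dots\sqcup V_n$ of its vertices such that no edge lies inside one $V_j$. We write $\kappa(\tau)$ for the set of colors of a face $\tau$. For $T\subseteq[n]$, let $V_T=\bigcup_{j\in T}V_j$, let $T^c=[n]\setminus T$, and let $\Delta_T$ be the subcomplex induced on $V_T$. Let $f_T$ count the faces with color set $T$, and put $h_T=\sum_{R\subseteq T}(-1)^{|T\setminus R|}f_R$. Then $h_j=\sum_{|T|=j}h_T$ and $h_{[n]}=(-1)^{n-1}\tilde\chi$. We set $\hav_j=h_j/\binom nj$. For disjoint $R$ and $T$, the definitions give
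\begin{equation}\label{links}
\sum_{\kappa(\tau)=T}h_R(\lk\tau)=\sum_{T'\subseteq T}h_{R\cup T'}.
\end{equation}

A pure complex is a \textbf{closed $\FF$-homology manifold} if the link of each non-empty face has the homology of a sphere of its own dimension. It is a \textbf{homology sphere} if this holds for the empty face too; then $h_T=h_{T^c}$. In a \textbf{homology manifold with boundary}, acyclic links are also allowed, and the faces with acyclic link, together with the empty face, must form a closed homology manifold $\partial\Delta$ of one dimension less. We write $L_\tau=\lk_\Delta\tau$. A face has codimension $r$ if its link has $r$ colors.

Put $b_j=\sum_{t=0}^{j-1}(-1)^{j-1-t}\tilde\beta_t$, so that $b_j+b_{j+1}=\tilde\beta_j$. For a complex with $d$ colors and $|T|,j<d$, define $h''_T=h_T-b_{|T|}$ and $h''_j=h_j-\binom djb_j$. Then
\begin{equation}\label{eps}
\eps_\ell=\hav_{k+1}-\hav_k-2b_{k+1}.
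\end{equation}
For a pair $(\Delta,\partial\Delta)$, one counts the faces of $\Delta\setminus\partial\Delta$ and uses relative Betti numbers.

\subsection{Cross-polytopal complexes}
By a \textbf{cross-polytope} we mean a join $C=p_1*\dots*p_n$, where each $p_j$ consists of two vertices of color $j$. Its fundamental cycle is denoted by $[C]$. Given a set $\CC$ of cross-polytopes, let $P(\CC)$ be their union with one $n$-cell attached along each $C\in\CC$. We triangulate this cell as a cone over $C$ with a new apex. Thus the link in $P(\CC)$ of a face $\tau\in\bigcup_{C\in\CC}C$ is its link in $\bigcup_{C\in\CC} C$, with one cell attached for each $C$ containing $\tau$.

Following \cite[Definition 5.3]{KN}, a balanced closed homology manifold $\Delta$ with $d$ colors has the \textbf{balanced $k$-stacked property} if, for some $\CC$, the complex $P(\CC)$ is a homology manifold with boundary $\Delta$ and every face of a member of $\CC$ with at most $d-k$ vertices lies in $\Delta$. We then call $\Delta$ \textbf{$k$-stacked}.

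\subsection{Artinian reductions and cycles}
Let $\FF[X]$ be the Stanley--Reisner ring of $X$, and let $\FF[X,X']$ be the Stanley--Reisner module of a pair. If the colors are grouped into blocks, these modules are multigraded, with one coordinate for each block. For Cohen--Macaulay $X$ and a multigraded linear system of parameters (l.s.o.p.) $\Theta$, the dimension of a graded piece of $\FF[X]/\Theta$ is the sum of the $h_T$ over the sets $T$ of that multidegree \cite{St79}. If $X$ is a homology sphere, this quotient is Gorenstein. If $X$ is a homology ball, then $\FF[X,\partial X]/\Theta$ is the graded dual of $\FF[X]/\Theta$. In both cases the socle of the module in question lies in the top degree.

Let $K=V_1*\dots*V_n$, and let $\Theta$ be an l.s.o.p.\ for $\FF[K]$. For each subcomplex $X\subseteq K$, the dual of $(\FF[X]/\Theta)_n$ is isomorphic to the space of $(n-1)$-cycles of $X$, compatibly with inclusions \cite{Lee,TW}. We therefore regard a \textbf{top cycle} of $X$ as a linear functional on polynomials of degree $n$ that kills the multiples of $\Theta$ and of the non-faces of $X$. For a homology sphere $L$, the fundamental cycle $[L]$ gives the Gorenstein pairing.

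\subsection{Lefschetz properties}
Let $L$ be a homology sphere or ball with $2k+1$ colors. It has the \textbf{weak Lefschetz property} (WLP) if $\omega:(\FF[L]/\Theta)_k\to(\FF[L]/\Theta)_{k+1}$ is onto for a generic l.s.o.p.\ $\Theta$ and a generic linear form $\omega$. By duality, $\omega$ is then injective on $(\FF[L,\partial L]/\Theta)_k$, and it is bijective if $L$ is a sphere.

Now let $L$ be a sphere and fix a color $i$. Give the variables of color $i$ degree $(0,1)$ and the others degree $(1,0)$. We say that $L$ has the \textbf{split WLP} if, for every $i$, a generic bigraded l.s.o.p.\ $\Theta$, and a generic form $\eta$ of degree $(0,1)$, the map
\[
\eta:(\FF[L]/\Theta)_{(k,0)}\to(\FF[L]/\Theta)_{(k,1)}
\]
is bijective. The two spaces are dual to each other, so surjectivity suffices.

\begin{lemma}\label{lef}
A balanced homology sphere $L$ with $2k+1$ colors has the WLP and the split WLP in each of the following cases: \textup{(i)} $\chr\FF\in\{0,2\}$ and $L$ is an $\FF_2$-homology sphere; \textup{(ii)} $k=1$.
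\end{lemma}

\begin{proof}
In case (i), group the colors into blocks of sizes $\mathbf a=(a_1,\dots,a_m)$, and let $A$ be the generic multigraded Artinian reduction. By \cite[Theorem 1.1]{Oba}, there are linear forms $\omega_j$, one in each block, such that $\prod_j\omega_j^{a_j-2c_j}:A_{\mathbf c}\to A_{\mathbf a-\mathbf c}$ is bijective whenever $2\mathbf c\le\mathbf a$. Apply this with $\mathbf a=(2k+1)$, $\mathbf c=(k)$, and with $\mathbf a=(2k,1)$, $\mathbf c=(k,0)$.

In case (ii), the WLP is \cite[Lemma 2.3]{JMNS}. The split WLP amounts to the $(2,2)$-stress freeness of planar bipartite graphs, proved over $\mathbb R$ in \cite{KNN}. Here is the argument over any field. The edges meeting $V_i$ form a simple quadrangulation of the sphere. The coefficients of $\Theta$ and $\eta$ assign a vector $p_v\in\FF^2$ to each vertex. The cokernel of $\eta$ is dual to the space of edge weights $s$ with $\sum_u s(uv)p_u=0$ at every vertex $v$. We show by induction that this space is zero for some, hence for generic, $p$. This is clear for a $4$-cycle. Otherwise choose a face. By planarity, one pair $a,a'$ of its opposite vertices has no common neighbors besides the other two vertices $b,b'$. Identifying $a$ with $a'$ gives a smaller simple quadrangulation. Choose generic vectors for it and set $p_a=p_{a'}$. Any $s$ as above pushes forward to zero, so it is supported on the four edges of the face. Since $p_b$ and $p_{b'}$ are independent, $s=0$.
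\end{proof}

\section{Local classes}

In this section $\Delta$ is a balanced homology manifold with $d\ge 2k+2$ colors. If $\Delta$ is closed, $\partial\Delta$ is the void complex. The numbers $h''_T$, $\tilde\beta_j$ and $\eps_\ell$ refer to $(\Delta,\partial\Delta)$.

Fix $S\subseteq[d]$ with $|S|=2k+1$. Group the colors in $S$ into one block, and let every other color be a block by itself. For a multigraded module $N$, write $N_t$ for the piece of degree $t$ in the block $S$ and degree $0$ elsewhere. Write $N_{t,j}$ for the piece that has, in addition, degree $1$ in a color $j\notin S$. Let $\Theta$ consist of $2k+1$ generic linear forms in the variables of $V_S$ and the forms $\theta_j=\sum_{v\in V_j}x_v$ for $j\notin S$. Let $\omega$ be one more generic linear form in the variables of $V_S$.

For $\tau\in\Delta$, put $M^\tau=\FF[\st_\Delta\tau,\st_{\partial\Delta}\tau]$ and $A^\tau=M^\tau/\Theta M^\tau$. For $\tau\neq\emptyset$, the module $M^\tau$ is Cohen--Macaulay, and $A^\tau$ is an Artinian reduction of $\FF[L_\tau,\partial L_\tau]$. The module of \textbf{local classes} is
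\[
\Aloc=\Big\{(y_v)\in\bigoplus_vA^v:\ y_u\text{ and }y_v\text{ agree in }A^{uv}\text{ for every edge }uv\Big\}.
\]
Each $y\in\Aloc$ has a well-defined restriction $y_\tau\in A^\tau$ for $\tau\ne\emptyset$. Let $\Aim$ be the image of $A^\emptyset$ in $\Aloc$. Multiplication by $x_v$ maps $M^v$ into $M^\emptyset$, and $x_vy$ is the image of $x_vy_v\in A^\emptyset$. Hence $x_v\Aloc\subseteq\Aim$.

\begin{lemma}\label{dims}
With $T$ ranging over subsets of $S$, and for $j\notin S$,
\[
\dim\Aloc_k=\sum_{|T|=k}(h''_T+\tilde\beta_k),\qquad
\dim\Aim_{k+1}=\sum_{|T|=k+1}h''_T,\qquad
\dim\Aim_{k,j}=\sum_{|T|=k}h''_{T\cup j}.
\]
\end{lemma}

\begin{proof}
We use the partition complex $\mathcal P$ of \cite{Adi18,AY}, where $\mathcal P^r=\bigoplus_{|\tau|=r}M^\tau$ and the differential is the signed sum of restrictions. In the fine degree of a monomial with support $\rho$, it is the augmented cochain complex of $(\st_\Delta\rho,\st_{\partial\Delta}\rho)$, which is acyclic for $\rho\ne\emptyset$. So $H^r(\mathcal P)=\tilde H^{r-1}(\Delta,\partial\Delta)$, concentrated in degree zero.

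Tensor $\mathcal P$ with the Koszul complex of $\Theta$. Only $\mathcal P^0$ has higher Koszul homology, and this contributes only to negative cohomological degrees. Consider a multidegree of total degree $t$ to which $N$ color sets $T$ belong; the exterior algebra on $\Theta$ has dimension $N$ in this multidegree. Comparing the two spectral sequences shows that, in this multidegree,
\[
\dim H^r(\mathcal P/\Theta\mathcal P)=N\tilde\beta_{r+t-1}\qquad(r\ge0).
\]
For $r=0$ the group is the kernel of $A^\emptyset\to\Aim$, and for $r=1$ it is $\Aloc/\Aim$. By the multigraded Schenzel formula \cite[Theorem 3.1 and the end of Section 3]{JMNS}, the corresponding piece of $A^\emptyset$ has dimension $\sum_T(h''_T+\tilde\beta_{t-1})$ when $t<d$. The three formulas follow.
\end{proof}

\begin{lemma}\label{detect}
If $0\ne y\in\Aloc_k$, then $y_\tau\ne0$ for some face $\tau$ that has all the colors outside $S$ and at least one color in $S$.
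\end{lemma}

\begin{proof}
Choose $v$ with $y_v\ne0$. The socle of $A^v$ lies in the top degree, so $my_v$ is a non-zero element of that degree for some monomial $m$. Let $\tau$ be the union of $\{v\}$ and the support of $m$. Comparing degrees shows that $\tau$ has the required colors. Multiplication by $m$ on $A^v$ factors through $A^\tau$, so $y_\tau\neq 0$.
\end{proof}

The next statement reproves Theorem \ref{old} for $\ell\ge2$ and contains Theorem \ref{bdry}. The reduction to links is the same as in \cite{JM,JMNS}.

\begin{proposition}\label{ineq}
Suppose that the links of all faces of codimension $2k+1$ have the WLP. Then $\omega:\Aloc_k\to\Aim_{k+1}$ is injective for every $S$. Consequently $\eps_\ell\ge0$, with equality if and only if all these maps are bijective.
\end{proposition}

\begin{proof}
Let $0\ne y\in\Aloc_k$. By Lemma \ref{detect}, $y_\sigma\ne0$ for some $\sigma$ with $\kappa(\sigma)=S^c$. The WLP of $L_\sigma$ gives $\omega y_\sigma\ne0$. By Lemma \ref{dims}, the average of $\dim\Aim_{k+1}-\dim\Aloc_k$ over all $S$ is $\binom{2k+1}{k}\eps_\ell$.
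\end{proof}

\begin{corollary}\label{inherit}
In Proposition \ref{ineq}, let $\Delta$ be closed with $\eps_\ell=0$. Then $\hav_{k+1}(L_\tau)=\hav_k(L_\tau)$ for every non-empty face $\tau$ of codimension at least $2k+1$.
\end{corollary}

\begin{proof}
In codimension $2k+1$ this follows from $h_T=h_{T^c}$. In higher codimension, take $S$ disjoint from $\kappa(\tau)$. Restricting the equality $\Aim_{k+1}=\omega\Aloc_k$ gives $A^\tau_{k+1}=\omega A^\tau_k$. Averaging dimensions over $S$ yields $\hav_{k+1}(L_\tau)\le\hav_k(L_\tau)$. The reverse inequality is Proposition \ref{ineq} for $L_\tau$.
\end{proof}

\section{Spheres that are sums of cross-polytopes}

Let $L$ be a balanced homology sphere with $n\ge2k+1$ colors. Let $G(L)$ be the complex of all vertex sets whose subsets of size at most $k+1$ lie in $L$, and let $\CC(L)$ be the set of cross-polytopes contained in $G(L)$. We call $L$ \textbf{decomposable} if
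\[
[L]=\sum_{C\in\CC(L)}c_C[C]\qquad\text{for some }c_C\in\FF.
\]
We first dispose of the easy direction of Theorem \ref{main}; compare \cite[Section 5]{KN}.

\begin{lemma}\label{easy}
Let $\Delta$ be a $k$-stacked closed homology manifold with $d\ge2k+2$ colors. Then $\eps_\ell(\Delta)=0$. If $\Delta$ is a homology sphere, then it is decomposable.
\end{lemma}

\begin{proof}
Let $P=P(\CC)$ be as in the definition, let $\Gamma=\bigcup_{C\in\CC}C$, and let $c=|\CC|$. Since $P$ and $\Delta$ have the same $(k+1)$-skeleton, they have the same homology in degrees at most $k$. The cells of $P$ outside $\Delta$ have dimension at least $d-k$. So Lefschetz duality, with coefficients in the orientation sheaf, gives $H_j(P)=0$ for $j>k$. Thus $\tilde\chi(P)=(-1)^kb_{k+1}$. If $\Delta$ is a sphere, then $[\Delta]$ bounds in $P$, which shows that $\Delta$ is decomposable.

Let $\tau\in\Gamma$ have color set $T$ with $1\le|T|\le d-k$. Its link in $P$ is acyclic, so $h_{T^c}(\lk_\Gamma\tau)$ is the number of cells containing $\tau$. Summing over $\tau$ and using \eqref{links}, we get $\sum_{R\supseteq T^c}(h_R(\Gamma)-c)=0$. Also $h_{[d]}(\Gamma)-c=(-1)^{d-1}\tilde\chi(P)$. By M\"obius inversion, $h_R(\Gamma)=c+(-1)^{|R|-1}\tilde\chi(P)$ for $|R|\ge k$. Hence $\hav_k(\Delta)=c-b_{k+1}$ and $\hav_{k+1}(\Delta)=c+b_{k+1}$, and \eqref{eps} applies.
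\end{proof}

\begin{proposition}\label{fill}
Let $L$ be a decomposable sphere with $n\ge2k+1$ colors and $\hav_{k+1}(L)=\hav_k(L)$. Then:
\begin{enumerate}
\item[(i)] The cycles $[C]$, $C\in\CC(L)$, are linearly independent, and every $c_C$ is non-zero.
\item[(ii)] Two members of $\CC(L)$ that agree in $k$ colors are equal.
\item[(iii)] $G(L)$ is the union of the members of $\CC(L)$, and its faces with at most $n-k$ vertices lie in $L$. The link in $P(\CC(L))$ of a face $\tau\in G(L)$ is acyclic if $\tau\in L$, and has the homology of an $(n-|\tau|)$-sphere otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=G(L)$, $\CC=\CC(L)$ and $c=|\CC|$. In this proof each color is its own block, $\Theta$ consists of the forms $\theta_j=\sum_{v\in V_j}x_v$, and $A(X)=\FF[X]/\Theta=\bigoplus_{T\subseteq[n]}A_T(X)$.

\emph{Step 1: restriction to the cross-polytopes.} Choose distinct scalars $\lambda_v$ and put $\omega_j=\sum_{v\in V_j}\lambda_vx_v$. For $C\in\CC$, the space $A_T(C)$ is a line spanned by $\prod_{j\in T}\omega_j$. So restriction gives maps $r_T:A_T(G)\to\FF^{\CC}$. Define $\xi_v\in\FF^\CC$ by $\xi_v(C)=(\lambda_v-\lambda_{v'})^{-1}$ if $v$ is a vertex of $C$ with antipode $v'$, and $\xi_v(C)=0$ otherwise. For $v\in V_j$ and $j\notin T$,
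\[
r_{T\cup j}(\omega_jy)=r_T(y),\qquad r_{T\cup j}(x_vy)=\xi_v\,r_T(y).
\]
Let $F_T$ be the image of $r_T$. Then $1\in F_T\subseteq F_{T\cup j}$ and $\xi_vF_T\subseteq F_{T\cup j}$.

For $|T|\le k+1$ we have $A_T(G)=A_T(L)$. If $r_T(y)=0$, then $[L](yz)=\sum_Cc_C[C](yz)=0$ for all $z$, so $y=0$. Thus $\dim F_T=h_T(L)$ in this range. The equality $\hav_{k+1}=\hav_k$ now forces $F_T=F_{T\cup j}$ whenever $|T|=k$. Hence all the $F_T$ with $|T|\in\{k,k+1\}$ coincide. This common space contains $1$ and is stable under all the $\xi_v$, which separate the points of $\CC$. So it is all of $\FF^\CC$.

It follows that $\omega_j:A_T(G)\to A_{T\cup j}(G)$ is onto for $|T|=k$. Multiplying by monomials, we see that it is onto for all $|T|\ge k$. Therefore \emph{$r_T$ is injective for all $T$, and bijective for $|T|\ge k$.}

The surjectivity of $r_{[n]}$ means that the $[C]$ are independent. If $c_C=0$, then the element of $A_T(L)$, $|T|=k$, given by the indicator function of $C$ would pair to zero with everything. This proves (i). For $|T|=k$, the functions in $F_T=\FF^\CC$ depend only on the vertices with colors in $T$, which proves (ii). For $k\le|T|\le n-k$, the pairing of $A_T(G)$ with $A_{T^c}(G)$ given by $[L]$ is perfect by (i). It factors through the quotient $A_T(L)$, so
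\begin{equation}\label{const}
h_T(L)=c\qquad\text{for }k\le|T|\le n-k.
\end{equation}

\emph{Step 2: $G$ is Cohen--Macaulay.} This step plays the role that Green's crystallization principle has in \cite{MN13}. We show that the Koszul homology $H=H_1(\Theta;\FF[G])$ is zero. The kernel of $\FF[G]\to\FF[L]$ vanishes in degrees at most $k+1$, and $\Theta$ is regular on $\FF[L]$. So $H$ vanishes in degrees at most $k+2$. It remains to see that $H$ is generated in these degrees.

Let $K=V_1*\dots*V_n$ and $B=A(K)$. Then $B$ is a tensor product of $n$ algebras whose maximal ideals have square zero. The modules $\FF$ and $A(C)$ have linear resolutions over $B$, because this is so for each factor. By Step 1 there is an exact sequence
\[
0\to A(G)\to\bigoplus_{C\in\CC}A(C)\to Q\to0
\]
with $Q$ concentrated in degrees at most $k-1$. Thus $\Tor_3^B(Q,\FF)$, and with it $\Tor^B_2(A(G),\FF)$, lives in degrees at most $k+2$. Let $J$ be the kernel of $\FF[K]\to\FF[G]$, and let $\bar J$ be its image in $B$. Since $\Theta$ is regular on $\FF[K]$, the sequence $0\to H\to J/\Theta J\to\bar J\to0$ is exact. Since $\Tor_1^B(\bar J,\FF)=\Tor_2^B(A(G),\FF)$, so is
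\[
\Tor_2^B(A(G),\FF)\to H\otimes_B\FF\to (J/\Theta J)\otimes_B\FF .
\]
As $J$ is generated in degrees at most $k+1$, we conclude that $H=0$.

\emph{Step 3: links.} The map $\FF[G]\to\bigoplus_C\FF[C]$ is a map of graded free $\FF[\Theta]$-modules that is injective modulo $\Theta$. So it is split injective over $\FF[\Theta]$. In particular, every face of $G$ lies in some $C$, and the induced map on top local cohomology is injective. By Hochster's formula, the latter says that for each $\tau\in G$ the cycles $[\lk_C\tau]$, with $C\ni\tau$, span the top homology of $\lk_G\tau$. As $G$ is Cohen--Macaulay, the link of $\tau$ in $P(\CC)$ has reduced homology only in degree $n-|\tau|$. Its dimension there is the number of independent relations among these cycles, namely
\[
e(\tau)=|\{C:\tau\in C\}|-h_{\kappa(\tau)^c}(\lk_G\tau).
\]
If $\tau\notin L$, then taking the link of $\tau$ in $[L]=\sum c_C[C]$ gives a non-trivial relation, so $e(\tau)\ge1$.

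By Steps 1 and 2 and \eqref{const}, we have $h_R(G)=c$ for $|R|\ge k$ and $h_R(G)=h_R(L)$ for $|R|\le n-k$. So $G$ and $L$ have the same faces of size at most $n-k$. Together with $h_R(L)=h_{R^c}(L)$, these formulas also give $c-h_{R^c}(G)=h_R(G)-h_R(L)$ for all $R$. By \eqref{links},
\[
\sum_{\kappa(\tau)=T}e(\tau)=\sum_{R\subseteq T}\big(c-h_{R^c}(G)\big)=f_T(G)-f_T(L).
\]
Hence $e(\tau)=1$ for $\tau\notin L$ and $e(\tau)=0$ for $\tau\in L$.
\end{proof}

For a closed manifold $\Delta$, let $\CC^+(\Delta)$ be the set of cross-polytopes whose faces of size at most $k+2$ lie in $\Delta$. These will be the cells of the stacking. The goal is the following condition.
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{For each vertex $v$, the link $L_v$ is decomposable, and each member of $\CC(L_v)$ equals $\lk_Cv$ for some $C\in\CC^+(\Delta)$.}
\end{equation}

\section{The equality case for $d=2\ell$}

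Throughout this section, $\Delta$ is a balanced closed homology manifold with $d=2k+2$ colors and $\eps_\ell(\Delta)=0$, and all vertex links have the WLP and the split WLP. We prove that $\Delta$ satisfies \eqref{star}.

Fix a color $i$ and use the notation of Section 3 with $S=[d]\setminus\{i\}$. Put
\[
U=\Aloc_k,\qquad W=\bigoplus_{w\in V_i}A^w_k .
\]
By Lemma \ref{detect}, $U$ is a subspace of $W$. It maps onto each summand, because $A^\emptyset\to A^w$ is onto. The maps $\omega:U\to\Aim_{k+1}$ and $\omega:A^w_k\to A^w_{k+1}$, for $w\in V_i$, are bijective by Proposition \ref{ineq} and the WLP. So for $u\in V_S$ we get compatible operators
\[
X_u=\omega^{-1}x_u
\]
on $U$ and on $W$. They need not commute.

Let $e=\omega^k\in U$. For a monomial $m$ of degree $k+1$ in the variables of $V_S$, let $[m]=\omega^{-1}m\in U$. These elements span $U$. Since $X_u(\omega y)=x_uy$ for $y\in\Aim_{k-1}$,
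\begin{equation}\label{words}
X_{u_1}\cdots X_{u_k}e=x_{u_1}\cdots x_{u_k},\qquad
X_{u_1}\cdots X_{u_{k+1}}e=[x_{u_1}\cdots x_{u_{k+1}}].
\end{equation}

\subsection{Invariant forms}
Call a bilinear form $q$ on $U$ \textbf{invariant} if $q(X_uy,y')=q(y,X_uy')$ for all $u\in V_S$. For example, let $w\in V_i$ and let $\zeta$ be a top cycle of $G(L_w)$. The Artinian reductions of $G(L_w)$ and $L_w$ agree in degrees at most $k+1$, so we may define
\[
q_\zeta(y,y')=\zeta(\omega\,y_w\,y'_w).
\]
This form is invariant, since $q_\zeta(X_uy,y')=\zeta(x_uy_wy'_w)=q_\zeta(y,X_uy')$. For $\zeta=[L_w]$, its radical is $\{y:y_w=0\}$.

\begin{lemma}\label{forms}
Let $q$ be an invariant form.
\begin{enumerate}
\item[(i)] The form $q$ is symmetric, and it is determined by $q(\cdot,e)$.
\item[(ii)] The rule $\varphi_q(x_{u_1}\cdots x_{u_{2k+1}})=q(X_{u_1}\cdots X_{u_{2k+1}}e,e)$ defines a linear functional on polynomials of degree $2k+1$ that kills the multiples of $\Theta$. Moreover, $\varphi_{q_\zeta}=\zeta$.
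\item[(iii)] Any two operators on $U$ that commute with all the $X_u$ commute with each other.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X$ be a word in the $X_u$ and let $X^*$ be its reverse, so that $q(Xy,y')=q(y,X^*y')$. If $X$ has length $k+1$, then $X^*e=Xe$ by \eqref{words}, so $q(Xe,e)=q(e,Xe)$. Hence $q(y,e)=q(e,y)$ for all $y$. Then
\[
q(Xe,y)=q(e,X^*y)=q(X^*y,e)=q(y,Xe).
\]
Both claims follow, because the vectors $Xe$ span $U$.

(ii) By \eqref{words}, the value is symmetric in the last $k+1$ letters. Moving the first $k+1$ letters to the second argument shows that it is symmetric in these as well. The two sets overlap, so the value is symmetric in all letters. If $\sum_u a_ux_u\in\Theta$, then $\sum_ua_uX_u=0$. Finally, for monomials $m$ and $m'$ of degrees $k+1$ and $k$,
\begin{equation}\label{phi}
\varphi_q(mm')=q([m],m'),
\end{equation}
and for $q=q_\zeta$ this equals $\zeta(mm')$.

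(iii) If $\pi$ commutes with the $X_u$, then $q(\pi\,\cdot,\cdot)$ is invariant and hence symmetric. So $\pi$ is self-adjoint for every invariant $q$. Apply this to $\pi$, $\pi'$ and $\pi\pi'$. It follows that the image of $\pi\pi'-\pi'\pi$ lies in the radical of every $q_{[L_w]}$, and these radicals intersect in zero.
\end{proof}

The algebra in (iii) resembles Harrison's center of a higher degree form \cite{Har}, whose idempotents detect direct sum decompositions. The next lemma supplies idempotents.

\subsection{Antipodal pairs}

\begin{lemma}\label{pairs}
There are operators $\pi_p$ on $U$, indexed by the two-element subsets $p\subseteq V_i$, that commute with all the $X_u$, sum to the identity, and satisfy:
\begin{enumerate}
\item[(i)] if $w\in p$ and $y_w=0$, then $\pi_py=0$;
\item[(ii)] if $w\in V_i\setminus p$, then $(\pi_py)_w=0$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
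Let $\eta=\sum_{w\in V_i}\eta_wx_w$ be generic. If $0\ne y\in U$, then $y_u\ne0$ for some $u\in V_S$ by Lemma \ref{detect}, and $\eta y_u\ne0$ by the split WLP of $L_u$. So $\eta:U\to\Aim_{k,i}$ is injective, and this holds for each color $i$. By Lemma \ref{dims}, the sum of $\dim\Aim_{k,i}-\dim U$ over all $i$ is $(k+1)\binom d{k+1}\eps_\ell=0$. Hence $\eta$ is bijective. Using \eqref{links} and $b_k+b_{k+1}=\tilde\beta_k$, we get
\[
\dim W=\sum_{T\subseteq S,\,|T|=k}(h_T+h_{T\cup i})=\dim U+\dim\Aim_{k,i}=2\dim U.
\]

The map $W\to\Aim_{k,i}$ sending $(y_w)$ to $\sum_wx_wy_w$ is onto. It kills $U$, because $\theta_i$ acts as zero. By the dimension count, it identifies $\Aim_{k,i}$ with $W/U$, so the $X_u$ act on $\Aim_{k,i}$. Under this identification, $x_w:U\to\Aim_{k,i}$ is the composition $U\to A^w_k\to W\to W/U$, and therefore commutes with the $X_u$. Thus the operators
\[
Y_w=\eta^{-1}x_w\qquad(w\in V_i)
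\]
on $U$ commute with the $X_u$. By Lemma \ref{forms}(iii), they commute with each other.

We have $\sum_wY_w=0$ and $\sum_w\eta_wY_w=1$. So at least two of the $Y_w$ are invertible on each joint generalized eigenspace, and $\sum_w\rank Y_w\ge2\dim U$. On the other hand, $Y_w$ factors through $A^w_k$, so $\sum_w\rank Y_w\le\dim W=2\dim U$. Both estimates are therefore exact. This means that $\ker Y_w=\{y:y_w=0\}$, and that on each joint generalized eigenspace two of the $Y_w$ are invertible and the others are zero. Let $U_p$ be the sum of the eigenspaces on which the invertible pair is $p$. Then $U=\bigoplus_pU_p$ and $\ker Y_w=\bigoplus_{p\not\ni w}U_p$. The projections onto the $U_p$ have the required properties.
\end{proof}

\subsection{Decomposing cycles}
Let $\Gamma$ be the complex of all vertex sets whose subsets of size at most $k+2$ lie in $\Delta$. The cross-polytopes contained in $\Gamma$ are the members of $\CC^+(\Delta)$. The following lemma is in the spirit of Kalai's treatment of missing faces \cite{Ka}.

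\begin{lemma}\label{missing}
For every vertex $w$, we have $\lk_\Gamma w=G(L_w)$.
\end{lemma}

\begin{proof}
It suffices to show that if $|\rho|=k+2$ and all proper subsets of $\rho$ lie in $L_w$, then $\rho\in\Delta$. Suppose not. Choose $u\in\rho$, put $\rho'=\rho\setminus\{u\}$, and take $i$ to be the color of $u$. Let $y=[x_{\rho'}]\in U$. Since $\rho\notin\Delta$, we have $\omega y_u=0$. So $y_u=0$, and hence $y_{uw}=0$.

Let $\Sigma_0$ be the star of the edge $uw$, and let $\Sigma=\Sigma_0\cup\{\rho',\rho'\cup\{w\}\}$. This is a subcomplex of the star of $w$. The kernel of $\FF[\Sigma]\to\FF[\Sigma_0]$ is $x_{\rho'}\FF[x_v:v\in\rho'\cup\{w\}]$. Since $\Theta$ is regular on $\FF[\Sigma_0]$, the kernel of $\FF[\Sigma]/\Theta\to A^{uw}$ is this module modulo $\Theta$. That is a line in degree $k+1$, spanned by $x_{\rho'}$. So $y_w$, which has degree $k$, restricts to zero in $\FF[\Sigma]/\Theta$, while $\omega y_w=x_{\rho'}$ does not. This is a contradiction.
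\end{proof}

\begin{proposition}\label{base}
The manifold $\Delta$ satisfies \eqref{star}.
\end{proposition}

\begin{proof}
Let $w\in V_i$ and let $\zeta$ be a top cycle of $G(L_w)$. For a pair $p\subseteq V_i$, put $\zeta_p=\varphi_q$, where $q=q_\zeta(\pi_p\,\cdot,\cdot)$. These functionals have three properties.
\begin{enumerate}
\item[(1)] We have $\sum_p\zeta_p=\zeta$, and $\zeta_p=0$ unless $w\in p$. This follows from Lemmas \ref{forms}(ii) and \ref{pairs}(ii).
\item[(2)] For both $w'\in p$, the functional $\zeta_p$ is a top cycle of $G(L_{w'})$. Indeed, if a monomial $m$ of degree $k+1$ is divisible by a non-face of $L_{w'}$, then $[m]_{w'}=0$. So $\pi_p[m]=0$, and $\zeta_p$ kills all multiples of $m$ by \eqref{phi}.
\item[(3)] Every vertex in the support of $\zeta_p$ is in the support of $\zeta$. Indeed, if $\zeta$ kills the multiples of $x_u$, then $q_\zeta(X_u\,\cdot,\cdot)=0$, and so $\zeta_p$ kills them too.
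\end{enumerate}

Let $z$ be a top cycle of $\Gamma$, and write $z=\sum_{w\in V_i}w*z_w$. Each $z_w$ is a top cycle of $G(L_w)$, and $\sum_wz_w=0$. The invariant form $\sum_wq_{z_w}$ takes the value $\sum_wz_w(m\omega^k)=0$ on $([m],e)$, so it is zero by Lemma \ref{forms}(i). Composing it with $\pi_p$ gives $(z_w)_p+(z_{w'})_p=0$ for $p=\{w,w'\}$. Therefore
\[
z=\sum_{p=\{w,w'\}}(w-w')*(z_w)_p .
\]
By (2) and Lemma \ref{missing}, each summand is a top cycle of $\Gamma$. It has at most two vertices of color $i$, and by (3) it has no new vertices of the other colors. Now repeat this for each color in turn. In the end $z$ is a sum of top cycles of $\Gamma$ with at most two vertices of every color. So \emph{every top cycle of $\Gamma$ is a linear combination of members of $\CC^+(\Delta)$.}

Next, a top cycle $\zeta$ of $G(L_w)$ is the link of $w$ in $\sum_{w'}(w-w')*\zeta_{\{w,w'\}}$, which is a top cycle of $\Gamma$. Hence $\zeta$ is a linear combination of the cycles $[\lk_Cw]$ with $C\in\CC^+(\Delta)$, and these links belong to $\CC(L_w)$. Taking $\zeta=[L_w]$ shows that $L_w$ is decomposable. By Corollary \ref{inherit} and Proposition \ref{fill}(i), the members of $\CC(L_w)$ are linearly independent. Taking $\zeta=[C']$ for $C'\in\CC(L_w)$ then shows that $C'$ is one of the $\lk_Cw$.
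\end{proof}

\section{The equality case in general}

In higher dimensions we pass from the vertex links to the manifold, as is done in \cite{Ka,KN,MN14}. In the next two lemmas, $\Delta$ is a balanced closed homology manifold with $d\ge2k+2$ colors and $\eps_\ell(\Delta)=0$, and the links of all faces of codimension $2k+1$ have the WLP. By Corollary \ref{inherit}, Proposition \ref{fill} then applies to every decomposable proper link with at least $2k+1$ colors.

\begin{lemma}\label{glue}
If $d\ge2k+3$ and all vertex links are decomposable, then \eqref{star} holds.
\end{lemma}

\begin{proof}
Let $uv$ be an edge. By Proposition \ref{fill}(iii), the faces of size at most $k+2\le d-1-k$ of any $C'\in\CC(L_v)$ lie in $L_v$. So $\lk_{C'}u\in\CC(L_{uv})$ whenever $u\in C'$. Taking the link of $u$ in the decomposition of $[L_v]$ shows that $L_{uv}$ is decomposable. By Proposition \ref{fill}(i), every member of $\CC(L_{uv})$ must occur in this decomposition. Thus $\CC(L_{uv})$ consists exactly of the links of $u$ in members of $\CC(L_v)$. The same holds with $u$ and $v$ exchanged.

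Now fix $C'\in\CC(L_v)$. For each vertex $u$ of $C'$, there is therefore a vertex $v_u$ such that
\[
C_u=\{v,v_u\}*\lk_{C'}u\in\CC(L_u).
\]
If $u$ and $u'$ are adjacent in $C'$, then $\lk_{C_u}u'$ and $\lk_{C_{u'}}u$ belong to $\CC(L_{uu'})$ and agree in all colors except possibly that of $v$. By Proposition \ref{fill}(ii), $v_u=v_{u'}$. Since $C'$ is connected, $v_u$ is a single vertex $v'$. Let $C=\{v,v'\}*C'$. Then $\lk_Cu\in\CC(L_u)$ for all $u\in C'$. Every face of $C$ with at least two vertices meets $C'$, so $C\in\CC^+(\Delta)$.
\end{proof}

\begin{lemma}\label{finish}
If \eqref{star} holds, then $\Delta$ is $k$-stacked, with cells $\CC^+(\Delta)$.
\end{lemma}

\begin{proof}
For each vertex $v$, the map $C\mapsto\lk_Cv$ sends the members of $\CC^+(\Delta)$ containing $v$ onto $\CC(L_v)$. It is injective. Indeed, suppose that $C$ and $C'$ have the same link at $v$, and let $u$ be a vertex of this link. Then $\lk_Cu$ and $\lk_{C'}u$ agree in all colors except possibly that of $v$, so they are equal by Proposition \ref{fill}(ii). Hence $C=C'$.

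Thus the link of $v$ in $P=P(\CC^+(\Delta))$ is $P(\CC(L_v))$. Apply Proposition \ref{fill}(iii) to each $L_v$, with $n=d-1$. It shows that $P$ is a homology manifold with boundary $\Delta$, and that all faces of its cells with at most $d-k$ vertices lie in $\Delta$.
\end{proof}

\begin{theorem}\label{general}
Let $\FF$ be any field, let $2\le\ell\le d/2$, and let $\Delta$ be a balanced closed $\FF$-homology manifold of dimension $d-1$. Suppose that the links of all faces of codimension $2\ell-1$ have the WLP and the split WLP. Then $\eps_\ell(\Delta)=0$ if and only if $\Delta$ has the balanced $(\ell-1)$-stacked property.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{easy}. For the other, we use induction on $d$. By Lemma \ref{finish}, it suffices to verify \eqref{star}. For $d=2k+2$ this is Proposition \ref{base}. For larger $d$, each vertex link has $\eps_\ell=0$ by Corollary \ref{inherit}. It is $k$-stacked by induction, and so decomposable by Lemma \ref{easy}. Now apply Lemma \ref{glue}.
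\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (a)--(c), combine Lemma \ref{lef}, Proposition \ref{ineq} and Theorem \ref{general}. In case (d), the inequality and the ``if'' part are Proposition \ref{ineq} and Lemma \ref{easy}. Suppose that $\eps_\ell(\Delta)=0$. By Lemmas \ref{glue} and \ref{finish}, we only need each vertex link $L$ to be decomposable over $\FF$.

The equality $\hav_{k+1}(L)=\hav_k(L)$ of Corollary \ref{inherit} does not depend on the field. So case (a) shows that $L$ is $k$-stacked over $\FF_2$, say with $P=P(\CC)$. By the universal coefficient theorem, $P$ is also a $\QQ$-homology manifold with boundary $L$. The proof of Lemma \ref{easy} then expresses the integral fundamental cycle of $L$ as $\sum_{C\in\CC}c_C[C]$ with $c_C\in\QQ$. A facet of a cell lies in one cell if it belongs to $L$ and in two cells otherwise, and the cells are connected through their facets. Hence all $c_C=\pm1$, and the identity holds over $\FF$.
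\end{proof}

\section{Normal pseudomanifolds}

A \textbf{normal pseudomanifold} is a pure connected complex in which every face of codimension one lies in exactly two facets and every face of higher codimension has a connected link. In such a complex, any two facets containing a face $\tau$ are joined by a chain of adjacent facets containing $\tau$. The \textbf{balanced Walkup class} consists of the complexes obtained from cross-polytopes by color-preserving connected sums and handle additions. A handle addition identifies two facets and removes their interior, and it requires that identified vertices have no common neighbor.

In this section $\Delta$ is a balanced normal pseudomanifold with $d\ge4$ colors. We use rigidity theory, as in \cite{Ka,KN}, in a form valid in all characteristics. Fix $S\subseteq[d]$ with $|S|=3$, and generic vectors $p_v\in\FF^4$ for $v\in V_S$. A \textbf{motion} of a subcomplex $H\subseteq\Delta_S$ is a family $f=(f_v)$ of linear functionals on $\FF^4$ with $f_v(p_v)=0$. Its \textbf{strain} is the function
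\[
s_f(uv)=f_u(p_v)+f_v(p_u)
\]
on the edges of $H$. Let $\mathrm{Alt}$ be the $6$-dimensional space of alternating forms on $\FF^4$. We call $H$ \textbf{rigid} if every motion with zero strain has the form $f_v=B(\cdot,p_v)$ for some $B\in\mathrm{Alt}$. Let $D(H)$ be the space of functions on edges modulo strains. If $H$ is rigid and two-dimensional, then
\[
\dim D(H)=f_1(H)-3f_0(H)+6=h_2(H)-h_1(H).
\]
By Fogelsanger's theorem \cite{Fo}, every closed connected triangulated surface is rigid. For positive characteristic, see \cite[Section 5]{NS} and \cite[Section 5]{Mu}.

For a $1$-cocycle $\alpha$ of $\Delta$ with values in $\mathrm{Alt}$, put $s_\alpha(uv)=\alpha(uv)(p_u,p_v)$. This is symmetric in $u$ and $v$. If $\alpha(uv)=B_v-B_u$ on a subcomplex, then on that subcomplex $s_\alpha$ is the strain of the motion $f_v=B_v(\cdot,p_v)$. So we obtain a linear map
\[
\delta:H^1(\Delta)\otimes\mathrm{Alt}\to D(\Delta_S).
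\]

\begin{lemma}\label{delta}
The complex $\Delta_S$ is rigid, and $\delta$ is injective.
\end{lemma}

\begin{proof}
Suppose that $s_\alpha=s_f$. We claim that $\alpha$ is the coboundary of a cochain $(B_v)$ with $f_v=B_v(\cdot,p_v)$ for $v\in V_S$. This gives injectivity. For $\alpha=0$ it gives rigidity, which is \cite[Lemma 3.5]{KN}.

Let $\sigma$ be a face with $\kappa(\sigma)=S^c$. On the star of $\sigma$, write $\alpha$ as the coboundary of a cochain $B^\sigma$. Then $f_v-B^\sigma_v(\cdot,p_v)$ is a motion of the surface $L_\sigma$ with zero strain. After adding a constant form to $B^\sigma$, we may assume that this motion is zero. For a facet $F$, let $B^F$ be the restriction of $B^\sigma$ to $F$, where $\sigma=F\setminus V_S$.

If $F$ and $F'$ are adjacent facets, then $B^F$ and $B^{F'}$ agree on $F\cap F'$. This is clear when they have the same $\sigma$. Otherwise they share the triangle $F\cap V_S$. In that case $B^F-B^{F'}$ is constant on $F\cap F'$, and its value is an alternating form with three independent vectors in its radical. Such a form is zero. By normality, $B^F_v$ is therefore independent of the facet $F\ni v$, which proves the claim.
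\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
By Lemma \ref{delta}, $h_2(\Delta_S)-h_1(\Delta_S)\ge6\tilde\beta_1(\Delta)$ for every $S$. The inequality follows from the identity
\begin{equation}\label{sumS}
\sum_{|S|=3}\big(h_2(\Delta_S)-h_1(\Delta_S)\big)=\frac{d-2}2\big(2h_2(\Delta)-(d-1)h_1(\Delta)\big).
\end{equation}
Members of the balanced Walkup class attain equality \cite[Section 4]{KN}.

Conversely, suppose that equality holds, so that $\delta$ is onto for every $S$. Let $v$ be a vertex with color outside $S$, and let $H=(L_v)_S$. The restriction $D(\Delta_S)\to D(H)$ is onto. It kills the image of $\delta$, since cocycles are coboundaries on the star of $v$. So $D(H)=0$. Moreover, $H$ is rigid, by Fogelsanger's theorem if $d=4$ and by Lemma \ref{delta} for $L_v$ if $d\ge5$. Hence $h_2(H)=h_1(H)$. If $d=4$, this says that the surface $L_v$ has Euler characteristic $2$. If $d\ge5$, then \eqref{sumS} for $L_v$ gives $2h_2(L_v)=(d-2)h_1(L_v)$, and so $L_v$ is a connected sum of cross-polytopes by \cite[Theorem 4.1]{KN}. In either case $\Delta$ is a manifold, and $\eps_2(\Delta)=0$ by \eqref{eps}. By Theorem \ref{main}(c), $\Delta$ is the boundary of a complex $P=P(\CC)$ whose only interior faces are cells and facets of cells.

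It remains to take $P$ apart. For a non-empty face $\tau$ of size less than $d$, let $\mathcal T_\tau$ be the graph whose nodes are the cells containing $\tau$ and whose edges are the interior facets containing $\tau$. The link of $\tau$ in $P$ is a homology ball, so $\mathcal T_\tau$ is connected. The Euler characteristic of this ball relative to its boundary shows that $\mathcal T_\tau$ has one more node than edges. Thus $\mathcal T_\tau$ is a tree, and it is a subtree of $\mathcal T_v$ for each $v\in\tau$.

If $P$ has no interior facet, then $\Delta$ is a cross-polytope. Otherwise, cut $P$ along an interior facet $F$, doubling each $v\in F$ according to the two components of $\mathcal T_v\setminus F$. Because the $\mathcal T_\tau$ are subtrees, the faces of $F$ are doubled, and every other face containing $v$ goes to exactly one copy of $v$. In particular, the two copies of $v$ have no common neighbor. The result $P'$ is a complex of the same kind with fewer interior facets, and $\Delta$ is obtained from $\partial P'$ by a connected sum or a handle addition. Induction completes the proof.
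\end{proof}

\section{Concluding remarks and open questions}

\subsection{The remaining hypotheses}
We have not removed the Lefschetz hypotheses in all cases. For $\ell\ge3$ and odd characteristic, Theorem \ref{main} still assumes the WLP, as Theorem \ref{old} does. Outside cases (a)--(d), our characterization of equality, Theorem \ref{general}, assumes the split WLP as well. Lefschetz theorems over arbitrary infinite fields are stated in the preprints \cite{Adi18,APP}; we have not relied on them. Oba \cite{Oba} conjectures that his multigraded theorem holds over every infinite field. This would make Theorem \ref{general} unconditional.

\subsection{$\mu$-numbers and the fundamental group}
It is also suggested in \cite[Section 8.2]{JMNS} that the Betti numbers in these inequalities can be replaced with $\mu$-numbers. For $\ell=2$, this means replacing $\tilde\beta_1-\tilde\beta_0$ with $\mu_1-\mu_0+1$, and the resulting statement is false. Recall that $\mu_j$ is the expected value, over a uniformly random ordering of the vertices, of $\sum_v\tilde\beta_{j-1}(L_v^-)$. Here $L_v^-$ is the subcomplex of $L_v$ induced on the vertices preceding $v$. In a cross-polytope with $d$ colors, $L_v^-$ has no vertices with probability $1/(2d-1)$. It has more than one component only when it is an antipodal pair, which has probability $1/((2d-1)(2d-3))$. Hence
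\[
\mu_1-\mu_0+1=\frac3{(2d-1)(2d-3)}>0,\qquad\text{whereas}\qquad 2h_2-(d-1)h_1=0 .
\]

Murai and Novik \cite{MNo} used $\mu$-numbers to bound the minimum number of generators of the fundamental group in the non-balanced setting. We do not know whether $\tilde\beta_1(\Delta)$ can be replaced with this number in Theorem \ref{pseudo}. We also leave open the description of equality in Theorem \ref{bdry}.

\end{document}
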